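\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,dsfont,enumitem}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}^{\mathrm{LL}}}
\newcommand{\ELL}{E^{\mathrm{LL}}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\pscal}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[On magnon droplets in the Heisenberg ferromagnet]{On magnon droplets and the critical number for binding in the weakly anisotropic Heisenberg ferromagnet}
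\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the ferromagnetic XXZ model on $\Z^d$, $d\geq2$, with a fixed spin $S\geq1/2$ and easy-axis anisotropy $\Delta=1+\eps^2/(2d)$. We prove that, as $\eps\to0$ and uniformly in $N$, the ground state energy per magnon in the $N$-magnon sector is given by the classical Landau--Lifshitz theory. When this theory has a soliton with positive binding energy, the low energy quantum states are droplets with the profile of such a soliton. For $d\geq3$, we determine the least number of magnons that can form a bound state. It equals $2S\nu_c\,\eps^{-d}(1+o(1))$, where $\nu_c$ is the optimal constant in an inequality of Gagliardo--Nirenberg type. Below this number, the binding energy is exactly zero. This confirms the picture of ``magnon drops'' proposed by Ivanov and Kosevich in 1976.
\end{abstract}

\maketitle
\tableofcontents

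\section{Introduction}
Two overturned spins in a ferromagnet cost less energy when they are neighbors, so that magnons attract each other. In one dimension, any number of them form a bound state, as discovered by Bethe~\cite{Bethe}. The two-magnon problem in higher dimensions was solved by Wortis~\cite{Wortis} and Hanus~\cite{Hanus}. In three dimensions, a weak anisotropy is not enough to bind two magnons at rest.

In 1976, Ivanov and Kosevich~\cite{IK} argued that sufficiently many magnons do bind. They replaced the quantum magnet by the classical Landau--Lifshitz (LL) field and identified the bound states with its precessing solitons. They concluded that binding requires a critical number of magnons, proportional to the cube of the domain wall width. This has become the standard description of magnon droplets (see the review~\cite{KIK}), and dissipative versions of these objects have been observed in thin films~\cite{Mohseni}.

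The replacement is not covered by the usual classical limit~\cite{Lieb}, since the spin is fixed and may be $1/2$. For the spin-$1/2$ chain it can be checked against the exact solution, see~\cite{NS,NSS} for the droplet states and~\cite{MIG} for the semiclassical correspondence. In higher dimensions, droplet states have been constructed for strong anisotropy~\cite{FS}, where the model is close to the Ising model. We know of no earlier derivation of the droplet energy or of the critical number for fixed spin, weak anisotropy and $d\geq2$.

In the present paper, we give such a derivation. It has two parts:
\begin{itemize}[leftmargin=1.5em]
\item for $d\geq2$, the energy and the shape of the droplets converge to those of the LL theory;
\item for $d\geq3$, the critical number is asymptotically the classical one. This does not follow from the first part, because one has to exclude binding energies of arbitrarily small size.
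\end{itemize}

\medskip
\noindent\textbf{Notation.} We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $d$ and $S$. We fix a smooth radial probability density $\chi$ which is positive exactly on the open unit ball, and we set $\chi_\eta:=\eta^{-d}\chi(\cdot/\eta)$.

\subsection{Model}
Let $S\in\{1/2,1,3/2,\dots\}$ and $\Delta>1$. We consider the spin-$S$ Hamiltonian
\[
H:=\sum_{\langle x,y\rangle}\left(\Delta S^2-S^{(1)}_xS^{(1)}_y-S^{(2)}_xS^{(2)}_y-\Delta S^{(3)}_xS^{(3)}_y\right),
\]
where the sum runs over the unordered pairs of nearest neighbors of $\Z^d$. The number of magnons at $x$ is $n_x:=S-S_x^{(3)}$, and the total number $\sum_xn_x$ is conserved. We denote by $E_N$ the bottom of the spectrum of $H$ in the sector with $N$ magnons. With
\[
\kappa:=\Delta-1=\frac{\eps^2}{2d}\,,
\]
we have $H=S\eps^2N+K-\kappa W$ in this sector, where
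\begin{equation}\label{def:KW}
K:=\sum_{\langle x,y\rangle}\big(S^2-\vec S_x\cdot\vec S_y\big)\quad\text{and}\quad W:=\sum_{\langle x,y\rangle}n_xn_y\,.
\end{equation}
In particular $E_1=S\eps^2$, and the binding energy is
\[
B_N:=NE_1-E_N=-\inf\operatorname{spec}(K-\kappa W)\,.
\]
Placing two finitely supported states far apart gives $B_{N+M}\geq B_N+B_M$. Hence, $B_N$ is nonnegative and nondecreasing. As usual, we say that $N\geq2$ magnons are \emph{bound} if
\begin{equation}\label{def:bound}
E_N<E_M+E_{N-M}\,,\quad\forall\,1\leq M<N\,.
\end{equation}
The \emph{critical number} is $N_c:=\min\{N:B_N>0\}$. It is also the least $N$ for which~\eqref{def:bound} holds.

\subsection{Landau--Lifshitz theory}
Take classical spins $S(\sin2\varphi,0,\cos2\varphi)$, with $\varphi$ evaluated at $\eps x$ and belonging to
\[
\cA:=\{\varphi\in H^1(\R^d):0\leq\varphi\leq\pi/2\}\,.
\]
Formally, the number of magnons becomes $2S\eps^{-d}\cN(\varphi)$ and $K-\kappa W$ becomes $2S^2\eps^{2-d}\cE(\varphi)$, where $\cE:=\cT-\cV$ and
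\[
\cN(\varphi):=\int_{\R^d}\sin^2\varphi\,,\qquad\cT(\varphi):=\int_{\R^d}|\nabla\varphi|^2\,,\qquad\cV(\varphi):=\int_{\R^d}\sin^4\varphi\,.
\]
This leads to the minimization problem
\[
\ELL(\nu):=\inf\{\cE(\varphi):\varphi\in\cA,\ \cN(\varphi)=\nu\}\,,
\]
whose set of minimizers we denote by $\cM_\nu$. These are the droplets of~\cite{IK,KIK}. We define $\nu_c$ as the largest constant in the dilation invariant inequality
\begin{equation}\label{ineq:GN}
\cV(\varphi)\leq\left(\frac{\cN(\varphi)}{\nu_c}\right)^{2/d}\cT(\varphi)\,,\quad\forall\,\varphi\in\cA\,.
\end{equation}
The following facts are obtained by standard variational methods.

\begin{theorem}[\textbf{Existence and compactness of the LL droplets}]\label{thm:LL}\leavevmode\\
Let $d\geq2$. Then $0<\nu_c<\infty$ and we have the following.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item The function $\nu\mapsto\ELL(\nu)/\nu\in[-1,0]$ is continuous, vanishes on $(0,\nu_c]$, and is strictly decreasing on $[\nu_c,\infty)$. In particular,
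\begin{equation}\label{ineq:subadd}
\ELL(\nu)<\ELL(\mu)+\ELL(\nu-\mu)\quad\text{if }\nu>\nu_c\text{ and }0<\mu<\nu\,.
\end{equation}
\item Let $\nu\geq\nu_c$ and $a>0$. Let $\{\varphi_n\}_n\subset\cA$ satisfy $\limsup\cN(\varphi_n)\leq\nu$, $\cE(\varphi_n)\to\ELL(\nu)$ and $\cV(\varphi_n)\geq a$. Then, up to translations and a subsequence, $\varphi_n$ converges in $H^1(\R^d)$ to an element of $\cM_{\nu,a}:=\{\varphi\in\cM_\nu:\cV(\varphi)\geq a\}$.
\end{enumerate}
\end{theorem}

For $\nu>\nu_c$, the condition on $\cV$ holds for large $n$ with $a=|\ELL(\nu)|/2$, so that $\cM_\nu\neq\emptyset$.

\subsection{Many-body theory}
We measure the number of magnons by
\[
\nu_\eps:=\frac{\eps^dN}{2S}\,,\qquad\text{and we set}\qquad\delta:=\eps^{1/40}\,.
\]
A normalized state defines a probability distribution for the commuting variables $n_x$. We encode them in the random step function $\rho$ and in its local average $\bar\rho$,
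\begin{equation}\label{def:rho}
\rho:=\frac{n_x}{2S}\ \text{ on }\ \eps x+[0,\eps)^d\,,\qquad\bar\rho:=\chi_\delta*\rho\,.
\end{equation}
Both take values in $[0,1]$ and have integral $\nu_\eps$.

\subsubsection{The classical limit}
Our first main result validates the LL theory at fixed spin.

\begin{theorem}[\textbf{Energy and shape of the magnon droplets}]\label{thm:energy}\leavevmode\\
Let $d\geq2$ and $S\geq1/2$ be fixed.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item For all $N\geq1$ and $0<\eps\leq1$,
\begin{equation}\label{eq:energy}
\left|\frac{E_N}{NE_1}-1-\frac{\ELL(\nu_\eps)}{\nu_\eps}\right|\leq C\eps^{1/40}\,.
\end{equation}
\item Let $\eps\to0$ and $N\to\infty$ with $\nu_\eps\to\nu>\nu_c$. In any normalized $N$-magnon states of energy $E_N+o(\eps^{2-d})$, we have
\[
\inf_{\varphi\in\cM_\nu}\big\|\bar\rho-\sin^2\varphi\big\|_1\longrightarrow0\quad\text{in probability.}
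\]
\end{enumerate}
\end{theorem}

We have not tried to optimize the exponent in~\eqref{eq:energy}. Note that $\cM_\nu$ is translation invariant, so that the position of the droplet is allowed to be random.

\subsubsection{The critical number}
Our second main result locates the onset of binding.

\begin{theorem}[\textbf{Critical number of magnons}]\label{thm:critical}\leavevmode\\
Let $d\geq3$ and $S\geq1/2$ be fixed.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item As $\Delta\searrow1$, we have
\begin{equation}\label{eq:Nc}
N_c=\frac{2S\,\nu_c+o(1)}{\big(2d(\Delta-1)\big)^{d/2}}\,.
\end{equation}
\item For every $A>\nu_c$ there are $\eps_A,c_A>0$ with the following property. If $\eps<\eps_A$, $N\geq2$ and $\nu_\eps\leq A$, then $N$ magnons are bound if and only if $N\geq N_c$. In that case, moreover,
\begin{equation}\label{eq:increment}
B_{N+1}\geq B_N+c_A\,\eps^2\,.
\end{equation}
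\end{enumerate}
\end{theorem}

\begin{remark}[Comments on Theorems~\ref{thm:energy} and~\ref{thm:critical}]\leavevmode
\begin{itemize}[leftmargin=1.5em]
\item An equivalent form of~\eqref{eq:Nc} is that the best constant in the $N$-magnon operator inequality $W\leq C_NK$ satisfies $C_N\sim2d\,(N/(2S\nu_c))^{2/d}$ as $N\to\infty$.
\item The first bound cluster is Borromean, since none of its parts is bound. By~\eqref{eq:increment}, the next magnon is already bound with a fixed fraction of the energy $E_1$.
\item For $d=2$ we have $\nu_c=\|Q\|_2^2/2$, where $Q$ is the Townes soliton (see Section~\ref{sec:LL}). Then Theorem~\ref{thm:energy} says that $B_N$ has a positive limit exactly when $\nu>\nu_c$. Theorem~\ref{thm:critical} has no analogue, because any attraction binds two particles in the plane. By analogy with planar bosons~\cite{FrSe}, we expect $B_N$ to be exponentially small for $\nu<\nu_c$, but we do not prove it.
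\end{itemize}
\end{remark}

As in the de~Finetti approach to attractive Bose gases~\cite{LNR,NR}, we bound the quantum energy from below by an average of classical energies, and we deduce that the averaging measure concentrates on approximate minimizers. Our model has no mean-field scaling, however. The substitute is a triangle inequality for spin exchanges, which allows us to pass from nearest neighbor to long range exchange with no loss in the stiffness. It is the three-site case of the inequality of Caputo, Liggett and Richthammer~\cite{CLR}, see also~\cite{Chen}.

For $S=1/2$, the operator $-K$ generates the symmetric exclusion process, and $\cT$ is the cost known from its hydrodynamic large deviations on a torus~\cite{KOV,BGL}. Our Lemma~\ref{lem:replace} is a replacement lemma in the sense of~\cite{GPV}. The use of the two-particle density to control the magnon interaction appears in~\cite{CGS}. Finally, \eqref{eq:Nc} is of the same nature as the result of Lieb and Yau~\cite{LY} on the critical particle number of boson stars.

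\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:LL} deals with the LL functional. Theorem~\ref{thm:energy} is proved in Section~\ref{sec:limit} and Theorem~\ref{thm:critical} in Section~\ref{sec:critical}. The appendix provides the test function used to attach one more magnon to a droplet.

\section{The Landau--Lifshitz droplets: proof of Theorem~\ref{thm:LL}}\label{sec:LL}
For $f=\sin\varphi$ we have $|\nabla f|\leq|\nabla\varphi|$ and $f^4\leq f^{2+4/d}$. Hence, $\nu_c>0$ follows from the Gagliardo--Nirenberg inequality $\int|f|^{2+4/d}\leq C\|\nabla f\|_2^2\|f\|_2^{4/d}$. For $d=2$ its optimal constant is $2/\|Q\|_2^2$, attained at the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$, see~\cite{Weinstein}. Taking $\varphi=tQ$ with $t\to0$ then gives $\nu_c=\|Q\|_2^2/2$.

For~\emph{(i)}, dilations give $\ELL(\nu)/\nu=g(\nu^{-2/d})$ with
\[
g(t):=\inf\{t\,\cT(\varphi)-\cV(\varphi):\varphi\in\cA,\ \cN(\varphi)=1\}\,.
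\]
We have $g\geq-1$ because $\cV\leq\cN$, and $g\leq0$ by spreading $\varphi$ at fixed mass. The function $g$ is concave and nondecreasing, hence continuous. By the definition of $\nu_c$, it vanishes exactly for $t\geq\nu_c^{-2/d}$. By concavity, it is strictly increasing before that point. This proves~\emph{(i)}.

For~\emph{(ii)}, the sequence is bounded in $H^1(\R^d)$, since $\varphi_n\leq\frac\pi2\sin\varphi_n$ and $\cT\leq\cE+\cN$. Moreover, $\int\varphi_n^{2+4/d}\geq a$. A bounded sequence in $H^1$ which stays away from zero in a subcritical $L^p$ norm, $p>2$, has a nonzero weak limit up to translations and a subsequence~\cite{Lions}. Let $\varphi$ be such a limit, which we may assume to be also a pointwise limit, and let $\mu:=\cN(\varphi)\in(0,\nu]$.

With $r_n:=|\varphi_n-\varphi|\in\cA$, weak convergence and the Brezis--Lieb lemma~\cite{BrLi} give $\mathcal F(\varphi_n)=\mathcal F(\varphi)+\mathcal F(r_n)+o(1)$ for $\mathcal F=\cT,\cV,\cN$. As $\ELL$ is continuous and nonincreasing, we obtain
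\[
\ELL(\nu)\geq\cE(\varphi)+\ELL(\nu-\mu)\,.
\]
Assume that $\mu<\nu$. If $\nu>\nu_c$, this contradicts~\eqref{ineq:subadd}. If $\nu=\nu_c$, it reads $\cE(\varphi)\leq0$ and contradicts~\eqref{ineq:GN}. Thus $\mu=\nu$, so that $\cV(r_n)\leq\cN(r_n)\to0$ and $\cT(r_n)\to\ELL(\nu)-\cE(\varphi)\leq0$. Therefore, the convergence is strong and $\varphi\in\cM_{\nu,a}$.\qed

\section{The classical limit at fixed spin: proof of Theorem~\ref{thm:energy}}\label{sec:limit}
Since $0\leq E_N\leq NE_1$, the bound~\eqref{eq:energy} is trivial for $\eps$ away from zero. From now on, $\eps$ is small.

\subsection{Reduction to an exclusion process}
Let $q:=2S$. We write each spin as a sum of $q$ spins $1/2$, indexed by the vertices $u=(x_u,\alpha)$ of $\mathbb V:=\Z^d\times\{1,\dots,q\}$. We call $e=\{u,v\}$ an edge, and write $u\sim v$, if $|x_u-x_v|=1$.

Let $\mathfrak H^N$ be the space of square summable functions of the $N$-element subsets $X\subset\mathbb V$. We denote by $n_u$ the indicator function of $u\in X$, by $X^{uv}$ the image of $X$ under the transposition of $u$ and $v$, and we set $(P_{uv}\Psi)(X):=\Psi(X^{uv})$. For two spins $1/2$ one has $\vec s_u\cdot\vec s_v=P_{uv}/2-1/4$. Hence, \eqref{def:KW} becomes
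\[
K=\frac12\sum_e(1-P_e)\,,\qquad\pscal{\Psi,K\Psi}=\frac14\sum_e\sum_X|\Psi(X)-\Psi(X^e)|^2\,,\qquad W=\sum_{e=\{u,v\}}n_un_v\,.
\]
The spin-$S$ states are the functions invariant under the permutations of the labels $\alpha$ at each site. Replacing a finitely supported $\Psi$ by the quadratic mean of its images under these permutations preserves the norm and the expectation of $W$, and does not increase that of $K$. We may therefore compute $B_N$ in all of $\mathfrak H^N$.

We write $\rho_X$ and $\bar\rho_X$ for the functions~\eqref{def:rho}. For a normalized $\Psi$, we denote by $\E$ the expectation with respect to $|\Psi(X)|^2$. Finally, we introduce the rescaled quadratic forms
\[
k(\Psi):=\frac{2\eps^{d-2}}{q^2}\pscal{\Psi,K\Psi}\,,\qquad w(\Psi):=\frac{2\eps^{d-2}}{q^2}\kappa\pscal{\Psi,W\Psi}=\frac{\eps^d}{dq^2}\pscal{\Psi,W\Psi}\,.
\]
Since $W\leq dqN$, we have $w(\Psi)\leq\nu_\eps\|\Psi\|^2$. The claim~\eqref{eq:energy} is equivalent to
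\begin{equation}\label{eq:energy2}
\inf_{\|\Psi\|=1}\big(k(\Psi)-w(\Psi)\big)=\ELL(\nu_\eps)+O(\delta\nu_\eps)\,.
\end{equation}

\subsection{Comparison with a classical field}
For $\Psi\in\mathfrak H^N$ and $z\in\Z^d$, we set
\[
D(u,v):=\|(1-P_{uv})\Psi\|\,,\qquad\cD(z)^2:=q^{-2}\sum_{x\in\Z^d}\sum_{\alpha,\beta=1}^qD\big((x,\alpha),(x+z,\beta)\big)^2\,.
\]
With $\be_1,\dots,\be_d$ the unit vectors, we have
\begin{equation}\label{eq:Dk}
\sum_{i=1}^d\cD(\be_i)^2=4q^{-2}\pscal{\Psi,K\Psi}=2\eps^{2-d}k(\Psi)\,.
\end{equation}

\begin{lemma}[\textbf{Triangle inequality for exchanges}]\label{lem:triangle}\leavevmode\\
We have $\cD(z)\leq\sum_i|z_i|\,\cD(\be_i)$ for $z\neq0$, and $\cD(0)\leq2\cD(\be_1)$.
\end{lemma}
\begin{proof}
Fix a set $U=\{u_1,u_2,u_3\}$ of three vertices. For $Y\subset\mathbb V\setminus U$, let $\xi_i(Y):=\Psi(Y\cup\{u_i\})$ if $|Y|=N-1$, and $\xi_i(Y):=\Psi(Y\cup(U\setminus\{u_i\}))$ if $|Y|=N-2$. Configurations which contain none or all of $U$ are invariant under exchanges within $U$. Hence $D(u_i,u_j)=\sqrt2\,\|\xi_i-\xi_j\|_{\ell^2}$, and $D$ satisfies the triangle inequality. Averaging over the label of the intermediate vertex and using Minkowski's inequality, we get $\cD(z+z')\leq\cD(z)+\cD(z')$. Since $\cD$ is even, the lemma follows.
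\end{proof}

The exchange energy of two large blocks is bounded from below by a function of their densities. We express it with
\[
I(s,p):=\frac{p^2}{4s(1-s)+\delta^2}\,,
\]
which is jointly convex on $[0,1]\times\R$ because its denominator is concave and positive.

\begin{lemma}[\textbf{Exchange between two blocks}]\label{lem:blocks}\leavevmode\\
Let $Q,Q'\subset\mathbb V$ be disjoint sets of $b$ vertices each. Let $s:=|X\cap Q|/b$, $s':=|X\cap Q'|/b$ and $\bar s:=(s+s')/2$. As operators,
\[
\frac1{b^2}\sum_{u\in Q,\,v\in Q'}(1-P_{uv})\geq I(\bar s,s'-s)-4\delta^{-2}b^{-1/3}\,\bar s\,.
\]
\end{lemma}
\begin{proof}
Let $j=bs$ and $j'=bs'$. The sum equals $j(b-j')+j'(b-j)-L-L^*$, where $L$ moves one particle from $Q$ to $Q'$ in all possible ways. By the Schur test, the norm of $L$ from the sector $(j,j')$ to the sector $(j-1,j'+1)$ is at most
\[
a_{j,j'}:=\sqrt{j(b-j')(b-j+1)(j'+1)}\leq\sqrt{jj'(b-j)(b-j')}+b\sqrt{2j}\,.
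\]
Since $a_{j+1,j'-1}=a_{j',j}$, the Cauchy--Schwarz inequality gives $L+L^*\leq a_{j,j'}+a_{j',j}$. The left side of the claim is therefore at least
\[
\Big(\sqrt{s(1-s')}-\sqrt{s'(1-s)}\Big)^2-3\sqrt{\bar s/b}\ \geq\ I(\bar s,s'-s)-3\sqrt{\bar s/b}\,.
\]
Here we used that $\big(\sqrt{s(1-s')}+\sqrt{s'(1-s)}\big)^2\leq4\bar s(1-\bar s)$.

Both sides of the claim commute with $\bar s$, so we may fix its value. If $\bar s\geq b^{-1/3}$, then $\sqrt{\bar s/b}\leq b^{-1/3}\bar s$ and we are done. Otherwise $I\leq4\delta^{-2}\bar s^2$ shows that the right side of the claim is nonpositive, while the left side is nonnegative.
\end{proof}

Next we replace the nearest neighbor attraction by a local function of $\bar\rho_X$. The weight $g_X$ will only be needed in Section~\ref{sec:critical}.

\begin{lemma}[\textbf{Replacement of the interaction}]\label{lem:replace}\leavevmode\\
For each $X$, let $g_X:\R^d\to[-1,1]$ be $1$-Lipschitz, and assume that $\|g_X-g_{X^{vv'}}\|_\infty\leq\delta$ for all $v,v'\in\mathbb V$. Then, for every normalized $\Psi\in\mathfrak H^N$,
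\[
\bigg|\E\bigg[\frac{\eps^d}{2dq^2}\sum_u\sum_{v\sim u}g_X(\eps x_u)n_un_v-\int g_X\bar\rho_X^{\,2}\bigg]\bigg|\leq C\delta\big(k(\Psi)+\nu_\eps\big)\,.
\]
\end{lemma}
\begin{proof}
Define
\[
\Gamma(z):=\eps^dq^{-2}\,\E\sum_{u,v\,:\,x_v-x_u=z}g_X(\eps x_u)n_un_v\,,
\]
so that $|\Gamma(z)|\leq\nu_\eps$. The expectation of the first term in the statement is the average of the $\Gamma(\pm\be_i)$. For the second one, we use that $g_X$ is Lipschitz to write
\[
\int g_X\bar\rho_X^{\,2}=\int g_X\,\rho_X\,(\chi_\delta*\chi_\delta*\rho_X)+O(\delta\nu_\eps)\,,
\]
and to replace $g_X$ by $g_X(\eps x)$ on each cell $\eps x+[0,\eps)^d$. This gives
\[
\E\int g_X\bar\rho_X^{\,2}=\sum_z\lambda(z)\Gamma(z)+O(\delta\nu_\eps)\,,
\]
where $\lambda$ is a probability on $\{|z|\leq C\delta/\eps\}$ with $\lambda(0)\leq C(\eps/\delta)^d\leq C\delta$.

It remains to compare $\Gamma(z)$ and $\Gamma(z')$ for $z,z'\neq0$. Let $u\notin\{v,v'\}$. The multiplication operator $G:=g_X(\eps x_u)n_un_v$ satisfies $|G|\leq n_u$, and $n_u$ commutes with $P_{vv'}$. Hence, the expectations of $G$ in $\Psi$ and in $P_{vv'}\Psi$ differ by at most $2\|n_u\Psi\|D(v,v')$. It follows that
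\[
\big|\E\big[g_X(\eps x_u)n_u(n_v-n_{v'})\big]\big|\leq2\|n_u\Psi\|\,D(v,v')+\delta\|n_u\Psi\|^2\,.
\]
We take $x_v=x_u+z$ and $x_{v'}=x_u+z'$, average over the labels of $v$ and $v'$, and sum over $u$. By the Cauchy--Schwarz inequality, Lemma~\ref{lem:triangle} and~\eqref{eq:Dk},
\[
|\Gamma(z)-\Gamma(z')|\leq C\eps^d\sqrt N\,\cD(z-z')+\delta\nu_\eps\leq C\eps(1+|z-z'|)\sqrt{\nu_\eps k(\Psi)}+\delta\nu_\eps\,.
\]
Since only $|z-z'|\leq C\delta/\eps$ occurs, this concludes the proof.
\end{proof}

We now attach a classical field to each configuration by
\[
\varphi_X:=\Theta(\bar\rho_X)\in\cA\,,\qquad\Theta(s):=\int_0^s\frac{\mathrm dt}{\sqrt{4t(1-t)+\delta^2}}\,.
\]
The function $\arcsin\sqrt s-\Theta(s)$ increases from $0$ to $\arctan\delta$ on $[0,1]$. Thus $0\leq\bar\rho_X-\sin^2\varphi_X\leq\delta$, and
\begin{equation}\label{eq:phiX}
\cN(\varphi_X)\leq\nu_\eps\,,\qquad0\leq\|\bar\rho_X\|_2^2-\cV(\varphi_X)\leq2\delta\nu_\eps\,.
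\end{equation}

\begin{lemma}[\textbf{Energy bounds with the classical field}]\label{lem:field}\leavevmode\\
For every normalized $\Psi\in\mathfrak H^N$, with $k=k(\Psi)$ and $w=w(\Psi)$, we have
\[
\E\,\cT(\varphi_X)\leq k+C\delta(k+\nu_\eps)\quad\text{and}\quad|\E\,\cV(\varphi_X)-w|\leq C\delta(k+\nu_\eps)\,.
\]
\end{lemma}
\begin{proof}
The second bound follows from Lemma~\ref{lem:replace} with $g_X\equiv1$ and from~\eqref{eq:phiX}.

For the first one, let $r:=\lceil\delta^{-31}\rceil$, $h:=\lceil\delta^{-32}\rceil$ and $t:=\eps h\in[\delta^8,2\delta^8]$. Let $Q_x$ be the set of the $b=qr^d$ vertices above $x+\{0,\dots,r-1\}^d$. The density of $X$ in $Q_x$ is the value on $\eps x+[0,\eps)^d$ of
\[
\sigma:=r^{-d}\sum_{y\in\{0,\dots,r-1\}^d}\rho_X(\cdot+\eps y)\,.
\]
We apply Lemma~\ref{lem:blocks} to $Q_x$ and $Q_{x+h\be_i}$, take the expectation, and sum over $x$. As $\pscal{\Psi,(1-P_{uv})\Psi}=D(u,v)^2/2$, the left side becomes the average over $y,y'\in\{0,\dots,r-1\}^d$ of
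\[
\frac12\cD(h\be_i+y'-y)^2\leq\frac12\Big(h\,\cD(\be_i)+r\sum_j\cD(\be_j)\Big)^2\,,
\]
where we used Lemma~\ref{lem:triangle}. We multiply by $\eps^dt^{-2}$, sum over $i$ and use~\eqref{eq:Dk}, to get
\begin{equation}\label{eq:finite_diff}
\E\sum_i\int I\Big(\frac{\sigma(\cdot+t\be_i)+\sigma}2,\frac{\sigma(\cdot+t\be_i)-\sigma}t\Big)\leq\Big(1+\frac{dr}h\Big)^2k+\frac{4d\,\nu_\eps}{\delta^2t^2b^{1/3}}\,.
\end{equation}
Since $r/h\leq2\delta$ and $b^{1/3}\geq\delta^{-20}$, the right side is at most $k+C\delta(k+\nu_\eps)$.

By Jensen's inequality, the left side of~\eqref{eq:finite_diff} does not increase when both arguments of $I$ are convolved with $\chi_\delta$. Call the new arguments $s_i$ and $p_i$. They are averages of translates of $\bar\rho_X$ and of $\partial_i\bar\rho_X$, respectively, by vectors of length at most $Ct$. Consequently,
\[
\|s_i-\bar\rho_X\|_\infty\leq Ct\delta^{-1}\,,\qquad\|p_i-\partial_i\bar\rho_X\|_1\leq Ct\delta^{-2}\nu_\eps\,.
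\]
Moreover, $p_i$ and $\partial_i\bar\rho_X$ are bounded by $C\delta^{-1}$ in $L^\infty$ and by $C\delta^{-1}\nu_\eps$ in $L^1$. From
\[
|I(s,p)-I(s',p')|\leq\delta^{-2}|p-p'|\,(|p|+|p'|)+4\delta^{-4}|s-s'|\,p'^2\,,
\]
we deduce that $\int|I(s_i,p_i)-I(\bar\rho_X,\partial_i\bar\rho_X)|\leq Ct\delta^{-7}\nu_\eps\leq C\delta\nu_\eps$. The proof is complete, because $\sum_iI(\bar\rho_X,\partial_i\bar\rho_X)=|\nabla\varphi_X|^2$.
\end{proof}

\subsection{Convergence of the energy}
We prove~\eqref{eq:energy2}. For the lower bound we may assume that $k\leq w\leq\nu_\eps$, since $\ELL\leq0$. Then Lemma~\ref{lem:field} and~\eqref{eq:phiX} give
\[
k-w\geq\E\,\cE(\varphi_X)-C\delta\nu_\eps\geq\ELL(\nu_\eps)-C\delta\nu_\eps\,.
\]

For the upper bound we may assume that $\nu_\eps>\nu_c$, since $B_N\geq0$. We take a compactly supported approximate minimizer of negative energy and dilate it slightly. This gives $\varphi\in\cA$ with
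\[
\cN(\varphi)=(1-\delta)\nu_\eps\,,\qquad\cT(\varphi)\leq\nu_\eps\,,\qquad\cE(\varphi)\leq\ELL(\nu_\eps)+C\delta\nu_\eps\,.
\]
Let $\varphi_x$ be the mean of $\varphi$ over $\eps x+[0,\eps)^d$. Let $\Omega$ be the product state in which each vertex above $x$ is empty with amplitude $\cos\varphi_x$ and occupied with amplitude $\sin\varphi_x$. Then
\[
k(\Omega)=\eps^{d-2}\sum_{\langle x,y\rangle}\sin^2(\varphi_x-\varphi_y)\leq\cT(\varphi)\,.
\]
By Poincar\'e's inequality, the step function with values $\varphi_x$ and its translates by $\eps\be_i$ are within $C\eps\sqrt{\nu_\eps}$ of $\varphi$ in $L^2$. Hence $w(\Omega)=\cV(\varphi)+O(\eps\nu_\eps)$.

For the same reason, the particle number $M$ in the state $\Omega$ has mean $(1-\delta+O(\eps))N$. Its variance is at most $N$. By the inequalities of Cauchy--Schwarz and Chebyshev, and since $N\geq c\eps^{-d}$, the mean of $M\1_{M>N}$ is at most $C\sqrt N/\delta\leq C\delta N$. Now, $K-\kappa W\geq-B_N$ in the sectors $M\leq N$, and $K-\kappa W\geq-S\eps^2M$ in the others. Therefore,
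\[
-2q^{-2}\eps^{d-2}B_N\leq k(\Omega)-w(\Omega)+C\delta\nu_\eps\leq\ELL(\nu_\eps)+C\delta\nu_\eps\,.
\]
This proves Theorem~\ref{thm:energy}\emph{(i)}.

\subsection{Convergence of the shape}
We prove a statement which also covers the critical mass.

\begin{lemma}[\textbf{Concentration on the LL droplets}]\label{lem:shape}\leavevmode\\
Let $\eps\to0$ with $\nu_\eps\to\nu\geq\nu_c$, and let $\Psi\in\mathfrak H^N$ be normalized with $k(\Psi)-w(\Psi)\to\ELL(\nu)$. Then $\cE(\varphi_X)\to\ELL(\nu)$ in probability. If, for some $a>0$, the probability of $\cV(\varphi_X)\geq a$ tends to one, then
\[
\inf_{\varphi\in\cM_{\nu,a}}\|\bar\rho_X-\sin^2\varphi\|_1\longrightarrow0\quad\text{in probability.}
\]
\end{lemma}
\begin{proof}
Since $w(\Psi)\leq\nu_\eps$, the kinetic energy $k(\Psi)$ is bounded. The random variable $\cE(\varphi_X)-\ELL(\nu_\eps)$ is nonnegative by~\eqref{eq:phiX}, and its mean tends to zero by Lemma~\ref{lem:field}. This gives the first claim. By Theorem~\ref{thm:LL}\emph{(ii)}, the $H^1$-distance from $\varphi_X$ to $\cM_{\nu,a}$ then tends to zero in probability. In particular, so does $\|\bar\rho_X-\sin^2\varphi_X\|_1=\nu_\eps-\cN(\varphi_X)$, and the second claim follows.
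\end{proof}

If $\nu>\nu_c$, the first claim and $\cV\geq-\cE$ show that we can take $a=|\ELL(\nu)|/2$. This proves Theorem~\ref{thm:energy}\emph{(ii)}.\qed

\section{The critical number of magnons: proof of Theorem~\ref{thm:critical}}\label{sec:critical}
Throughout this section $d\geq3$, we fix $A>\nu_c$, and we assume that $\nu_\eps\leq A$. Constants may depend on $A$, and states are not necessarily normalized.

\subsection{Dilute and concentrated configurations}
In order to prove that $B_N$ vanishes, all errors must be bounded by the kinetic energy. The errors $C\delta\nu_\eps$ of Lemma~\ref{lem:field} are not of this form, since a dilute state can have arbitrarily small kinetic energy. We treat such states with a rougher estimate which has no additive error.

By a cube of side $\ell$ we mean the set of the $q\ell^d$ vertices above a cube of $\Z^d$. Given a grid of cubes of side $\ell\geq2$, we set
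\[
U_\ell:=\sum_Q\frac{N_Q(N_Q-1)}{|Q|-1}\,,\qquad N_Q:=|X\cap Q|\,.
\]

\begin{lemma}[\textbf{Multiscale bound on close pairs}]\label{lem:multiscale}\leavevmode\\
Let $\Psi\in\mathfrak H^N$. Assume that, for each $L$, the configurations in its support have at most $m(L)$ particles in every cube of side $L$. Then, for every grid of side $\ell\geq2$ and with $\ell_j:=2^j\ell$,
\[
\pscal{\Psi,U_\ell\Psi}^{1/2}\leq C\pscal{\Psi,K\Psi}^{1/2}\sum_{j\geq1}\big(m(\ell_j)\,\ell_j^{2-d}\big)^{1/2}\,.
\]
\end{lemma}
\begin{proof}
We choose nested grids of sides $\ell_j$, and denote by $Q_j(v)$ the cube of side $\ell_j$ which contains $v$. Then $\pscal{\Psi,U_{\ell_j}\Psi}$ is the sum over $v$ of the average of $\|n_un_v\Psi\|^2$ over $u\in Q_j(v)\setminus\{v\}$. For $u\in Q_{j-1}(v)\setminus\{v\}$ and $u'\in Q_j(v)\setminus\{v\}$, we have
\[
\|n_un_v\Psi\|=\|n_{u'}n_vP_{uu'}\Psi\|\leq\|n_{u'}n_v\Psi\|+\|n_v(1-P_{uu'})\Psi\|\,.
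\]
By Minkowski's inequality,
\[
\pscal{\Psi,U_{\ell_{j-1}}\Psi}^{1/2}\leq\pscal{\Psi,U_{\ell_j}\Psi}^{1/2}+\bigg(C\ell_j^{-2d}\sum_Q\sum_{u,u',v\in Q}\|n_v(1-P_{uu'})\Psi\|^2\bigg)^{1/2},
\]
where $Q$ runs over the grid of side $\ell_j$. Exchanges within $Q$ preserve $N_Q$, so the sum over $v$ is at most $m(\ell_j)D(u,u')^2$. By Lemma~\ref{lem:triangle},
\[
\sum_Q\sum_{u,u'\in Q}D(u,u')^2\leq q^2\sum_{|z|_\infty<\ell_j}\cD(z)^2\leq C\ell_j^{d+2}\pscal{\Psi,K\Psi}\,.
\]
We conclude by summing over $j$, since $U_{\ell_j}\leq CN^2\ell_j^{-d}\to0$.
\end{proof}

We measure the concentration of a configuration by $\Lambda(X):=\|\chi*\rho_X\|_\infty$.

\begin{lemma}[\textbf{Localization in configuration space}]\label{lem:loc}\leavevmode\\
For every $s>0$ and for $\eps$ small enough, every $\Psi\in\mathfrak H^N$ satisfies
\begin{equation}\label{ineq:Hardy}
\|\1_{\Lambda\geq s}\Psi\|^2\leq Cs^{-2}k(\Psi)\,.
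\end{equation}
Furthermore, there is $\theta>0$ such that, for $\eps$ small enough and every $\Psi\in\mathfrak H^N$, we can write $|\Psi|^2=|\Psi_1|^2+|\Psi_2|^2$ with $\Psi_2$ supported in $\{\Lambda\geq\theta\}$ and
\begin{equation}\label{ineq:loc}
w(\Psi_1)\leq\frac12k(\Psi_1)\,,\qquad k(\Psi_1)+k(\Psi_2)\leq(1+C\eps)\,k(\Psi)\,.
\end{equation}
\end{lemma}
\begin{proof}
Take a grid of side $\ell=\lceil1/\eps\rceil$. If $\Lambda(X)\geq s$, one of its cubes contains at least $cs\eps^{-d}$ particles, so that $U_\ell\geq cs^2\eps^{-d}$ for small $\eps$. Since $d\geq3$, Lemma~\ref{lem:multiscale} with $m\equiv N$ gives
\[
\pscal{\Psi,U_\ell\Psi}\leq CN\ell^{2-d}\pscal{\Psi,K\Psi}\leq C\eps^{-d}k(\Psi)\,.
\]
This proves~\eqref{ineq:Hardy}.

Next, let $\gamma:=\frac\pi2\min\{1,(\Lambda/\theta-1)_+\}$, $\Psi_1:=\Psi\cos\gamma$ and $\Psi_2:=\Psi\sin\gamma$. On the support of $\Psi_1$ we have $\Lambda\leq2\theta$. Hence, Lemma~\ref{lem:multiscale} applies to $\Psi_1$ with
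\[
m(L)=C\eps^{-d}\min\{\tau^d,\ \theta(1+\tau^d),\ 1\}\,,\qquad\tau=\eps L\,.
\]
Every edge lies in a cube of one of the $2^d$ grids of side $2$, so $W$ is bounded by a multiple of the sum of the corresponding operators $U_2$. We obtain
\[
w(\Psi_1)^{1/2}\leq Ck(\Psi_1)^{1/2}\sum_{\tau\in2^{\Z}\eps}\Big(\tau^{2-d}\min\{\tau^d,\ \theta(1+\tau^d),\ 1\}\Big)^{1/2}\,.
\]
For $0<\tau_0<1$, the terms with $\tau<\tau_0$ or $\tau>1/\tau_0$ contribute at most $C\sqrt{\tau_0}$. The others contribute at most $C(\tau_0)\sqrt\theta$. Choosing $\tau_0$ and then $\theta$ small, independently of $\eps$, gives the first bound in~\eqref{ineq:loc}.

For the second one, we use the discrete IMS formula
\[
\sum_{i=1}^2|\Psi_i(X)-\Psi_i(Y)|^2=|\Psi(X)-\Psi(Y)|^2+2\big(1-\cos(\gamma(X)-\gamma(Y))\big)\Re\big(\overline{\Psi(X)}\Psi(Y)\big)\,,
\]
which yields
\[
k(\Psi_1)+k(\Psi_2)-k(\Psi)\leq C\eps^{d-2}\sum_X|\Psi(X)|^2\sum_e\big(\gamma(X)-\gamma(X^e)\big)^2\,.
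\]
At most $C\eps^{-d}$ edges modify $X$, and each of them changes $\Lambda$ by at most $C\eps^{d+1}$. In particular, the inner sum vanishes unless $\Lambda(X)\geq\theta/2$. The right side is thus bounded by $C\eps^{2d}\|\1_{\Lambda\geq\theta/2}\Psi\|^2$, and we conclude with~\eqref{ineq:Hardy}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:critical}\emph{(i)}}
Let $\Psi\in\mathfrak H^N$. We apply Lemma~\ref{lem:field} to the normalization of $\Psi_2$, and use~\eqref{ineq:GN} and~\eqref{eq:phiX}. This gives
\[
w(\Psi_2)\leq(\nu_\eps/\nu_c)^{2/d}k(\Psi_2)+C\delta\big(k(\Psi_2)+\|\Psi_2\|^2\big)\,.
\]
Now $\|\Psi_2\|^2\leq Ck(\Psi_2)$ by~\eqref{ineq:Hardy}. Together with~\eqref{ineq:loc}, we find
\[
w(\Psi)=w(\Psi_1)+w(\Psi_2)\leq(1+C\eps)\max\Big\{\frac12,\ \Big(\frac{\nu_\eps}{\nu_c}\Big)^{2/d}+C\delta\Big\}\,k(\Psi)\,.
\]
Hence $K\geq\kappa W$, that is $B_N=0$, as soon as $\nu_\eps\leq\nu_c-C\delta$. On the other hand, if $\nu_\eps\to\nu>\nu_c$, then $B_N>0$ for small $\eps$ by Theorems~\ref{thm:LL}\emph{(i)} and~\ref{thm:energy}\emph{(i)}. Therefore $\eps^dN_c\to2S\nu_c$, which is~\eqref{eq:Nc}.\qed

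\subsection{Proof of Theorem~\ref{thm:critical}\emph{(ii)}}
The main point is~\eqref{eq:increment}. Arguing by contradiction, it suffices to consider a sequence $\eps\to0$ with $N\geq N_c$ and $\nu_\eps\to\nu\leq A$, and to show that
\begin{equation}\label{eq:goal}
\liminf\eps^{-2}(B_{N+1}-B_N)>0\,.
\end{equation}
By part~\emph{(i)}, we have $\nu\geq\nu_c$. In Steps 1--3, constants may depend on $\nu$.

\medskip
\noindent\textbf{Step 1: the $N$-magnon state.}
We compress $K-\kappa W$ to the configurations contained in a finite cube. We take the cube so large that the lowest eigenvalue $-B$ satisfies $B>0$ and $B\geq B_N-\eps^3$. Let $\Psi\geq0$ be a normalized eigenvector, extended by zero. Let $\Psi_1,\Psi_2$ be given by Lemma~\ref{lem:loc}, and set $p:=\|\Psi_2\|^2\leq1$.

The number $\beta:=w(\Psi)-k(\Psi)$ is positive, and $-\beta\leq\ELL(\nu_\eps)+C\delta$ by~\eqref{eq:energy2}. Moreover, $k(\Psi)<w(\Psi)\leq k(\Psi_1)/2+Ap$, which shows in particular that $p>0$. We insert this bound in the error term of~\eqref{ineq:loc} and use $-\beta\leq-\beta p$, to obtain
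\[
\frac14k(\Psi_1)+k(\Psi_2)-w(\Psi_2)\leq-\beta+C\eps p\leq\big(\ELL(\nu_\eps)+C\delta\big)p\,.
\]
By~\eqref{eq:energy2} we also have $k(\Psi_2)-w(\Psi_2)\geq(\ELL(\nu_\eps)-C\delta)p$. Consequently,
\begin{equation}\label{eq:split}
k(\Psi_1)\leq C\delta p\quad\text{and}\quad p^{-1}\big(k(\Psi_2)-w(\Psi_2)\big)\to\ELL(\nu)\,.
\end{equation}
On the support of $\Psi_2$ we have $\theta\leq\|\chi*\bar\rho_X\|_\infty+C\delta\leq C\|\bar\rho_X\|_2+C\delta$. By~\eqref{eq:phiX}, there is thus a fixed $a>0$ such that $\cV(\varphi_X)\geq a$ on this support. Hence, Lemma~\ref{lem:shape} applies to $p^{-1/2}\Psi_2$.

\medskip
\noindent\textbf{Step 2: adding one magnon.}
Let $F$ and $\eta$ be given by Lemma~\ref{lem:test} for these $\nu$ and $a$. We set
\[
G_X:=F(\chi_\eta*\rho_X)\,,\qquad f(u,X):=G_X(\eps x_u)\,,\qquad\psi(u,X):=f(u,X)\Psi(X)\quad\text{for }u\notin X\,.
\]
Our trial state is the finitely supported function
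\[
\Phi(Y):=\Big(\sum_{u\in Y}\psi(u,Y\setminus\{u\})^2\Big)^{1/2}\,,\qquad|Y|=N+1\,.
\]
Let $u^e$ be the image of $u$ under the transposition $e$. As in the Hoffmann-Ostenhof inequality~\cite{HO}, the triangle inequality in $\ell^2$ gives
\[
\pscal{\Phi,K\Phi}\leq\frac14\sum_e\sum_X\sum_{u\notin X}\big(\psi(u,X)-\psi(u^e,X^e)\big)^2\,.
\]
With primes denoting the values at $(u^e,X^e)$, we have
\[
(f\Psi-f'\Psi')^2=\Psi\Psi'(f-f')^2+(f^2\Psi-f'^2\Psi')(\Psi-\Psi')\,.
\]
The last term contributes $\sum_{u,X}f^2\Psi\,K\Psi=\sum_{u,X}\psi^2\,(\kappa W(X)-B)$, by the eigenvalue equation. In the first term we use $2\Psi\Psi'\leq\Psi^2+\Psi'^2$. Since $W(X\cup\{u\})=W(X)+\sum_{v\sim u}n_v$, we arrive at
\begin{equation}\label{eq:trial}
\frac{2\eps^{d-2}}{q^2}\pscal{\Phi,(K-\kappa W+B)\Phi}\leq\sum_XR(X)\Psi(X)^2\,,
\end{equation}
where
\[
R(X):=\sum_{u\notin X}\bigg(\frac{\eps^{d-2}}{2q^2}\sum_e\big(f(u,X)-f(u^e,X^e)\big)^2-\frac{\eps^d}{dq^2}f(u,X)^2\sum_{v\sim u}n_v\bigg)\,.
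\]

\medskip
\noindent\textbf{Step 3: the energy of the trial state.}
The derivatives of $G_X$ are bounded uniformly in $X$ and $\eps$. As $F$ vanishes near zero, a vertex $u$ contributes to $R(X)$ only if $\chi_\eta*\rho_X\geq c$ on its cell. There are at most $C\eps^{-d}$ such vertices, and there are none if $\Lambda(X)<s$, for some fixed $s>0$.

For the $2q$ edges which contain $u$ and are parallel to $\be_i$, we have
\[
f(u^e,X^e)-f(u,X)=\pm\eps\,\partial_iG_X(\eps x_u)+O(\eps^2)\,.
\]
Among the edges not containing $u$, at most $C\eps^{-d}$ modify $X$, and each changes $f$ by $O(\eps^{d+1})$. Therefore $|R|\leq C\1_{\Lambda\geq s}$ and
\[
R(X)=\int(1-\rho_X)|\nabla G_X|^2-2\int\rho_XG_X^2+\frac{\eps^d}{dq^2}\sum_u\sum_{v\sim u}G_X(\eps x_u)^2n_un_v+O(\eps)\,.
\]

We first take the expectation $\E$ in the state $p^{-1/2}\Psi_2$, whose kinetic energy $k$ is bounded by~\eqref{eq:split}. Lemma~\ref{lem:replace}, applied to a small multiple of $G_X^2$, replaces the third term by $2\int\bar\rho_X^{\,2}G_X^2$ up to $O(\delta)$. In the first two terms, $\rho_X$ is integrated against Lipschitz functions, so it can be replaced by $\bar\rho_X$ up to $O(\delta)$. Finally, $G_X$ and $F(\chi_\eta*\bar\rho_X)$ differ by $O(\delta)$ in $C^1$ and have supports of bounded measure. With the functional $J$ of~\eqref{def:J}, we conclude that
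\[
\E\,R(X)=\E\,J(\bar\rho_X)+O(\delta)\leq-c
\]
for small $\eps$. The last inequality follows from Lemmas~\ref{lem:shape} and~\ref{lem:test}, because $J$ is bounded and Lipschitz in $L^1$.

For $\Psi_1$, the bounds~\eqref{ineq:Hardy} and~\eqref{eq:split} give $\|\1_{\Lambda\geq s}\Psi_1\|^2\leq C\delta p$. Hence, the right side of~\eqref{eq:trial} is at most $-cp$. In particular $\Phi\neq0$, and
\[
\|\Phi\|^2\leq C\eps^{-d}\|\1_{\Lambda\geq s}\Psi\|^2\leq C\eps^{-d}p\,.
\]
The unknown weight $p$ cancels in the Rayleigh quotient, and we obtain $B_{N+1}\geq B+c\eps^2\geq B_N+c\eps^2-\eps^3$. This proves~\eqref{eq:goal}, hence~\eqref{eq:increment}.

\medskip
\noindent\textbf{Step 4: conclusion.}
If $N<N_c$, all the binding energies involved in~\eqref{def:bound} vanish, and the magnons are not bound. Let now $N\geq N_c$ and $1\leq M\leq N/2$. We have to show that $B_N>B_M+B_{N-M}$.

If $M<N_c$, then $B_M=0$ and $B_{N-M}\leq B_{N-1}<B_N$. The strict inequality is the definition of $N_c$ when $N=N_c$, and is~\eqref{eq:increment} otherwise.

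If $M\geq N_c$, then by part~\emph{(i)} and for small $\eps$, the mass $\mu:=\eps^dM/q$ satisfies $2\nu_c/3\leq\mu\leq\nu_\eps/2\leq A/2$. On this compact set of pairs $(\mu,\nu_\eps)$, the inequality~\eqref{ineq:subadd} holds with a uniform margin, by continuity. The claim then follows from~\eqref{eq:energy2}, and the proof of Theorem~\ref{thm:critical} is complete.\qed

\appendix
\section{A property of the Landau--Lifshitz droplets}
Given $\eta>0$ and $F\in C^\infty([0,1])$ vanishing near zero, we define
\begin{equation}\label{def:J}
J(\rho):=\int_{\R^d}\Big((1-\rho)|\nabla G|^2-2\rho(1-\rho)G^2\Big)\,,\qquad G=F(\chi_\eta*\rho)\,.
\end{equation}
On the set $\{0\leq\rho\leq1,\ \int\rho\leq A\}$, the map $\rho\mapsto G$ is Lipschitz from $L^1$ to $C^1$, and the support of $G$ has bounded measure. Hence, $J$ is bounded and Lipschitz for the $L^1$ norm on this set.

\begin{lemma}\label{lem:test}
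Let $\nu\geq\nu_c$ and $a>0$. One can choose $F$ and $\eta$ such that $J(\sin^2\varphi)\leq-a/d$ for all $\varphi\in\cM_{\nu,a}$.
\end{lemma}
\begin{proof}
Replacing a real function in $H^1(\R^d)$ by its distance to $\pi\Z$ preserves $\cT$, $\cV$ and $\cN$. The constraint $0\leq\varphi\leq\pi/2$ can therefore be dropped, and every $\varphi\in\cM_{\nu,a}$ solves
\begin{equation}\label{eq:EL}
-\Delta\varphi=(2\sin^2\varphi-\omega)\sin\varphi\cos\varphi
\end{equation}
for some $\omega\in\R$, where $\Delta$ is the Laplacian. The Pohozaev identity~\cite{BL} for this equation reads $\omega\nu=\cV(\varphi)-(1-2/d)\cT(\varphi)$. Since $\cT(\varphi)\leq\cV(\varphi)\leq\nu$, we get
\[
2a/d\leq\omega\nu\leq\nu\,.
\]

In particular $|\Delta\varphi|\leq2$, so the elements of $\cM_{\nu,a}$ are uniformly Lipschitz and vanish at infinity. The function $y=\pi/2-\varphi\geq0$ satisfies $|\Delta y|\leq2y$, hence it is positive by the strong maximum principle. By Theorem~\ref{thm:LL}\emph{(ii)}, the set $\cM_{\nu,a}$ is compact in $H^1$ up to translations, and by the Lipschitz bound it is also compact in $L^\infty$ up to translations. Thus there is $\varphi_*<\pi/2$ which bounds all its elements.

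We may now test~\eqref{eq:EL} against $\tan\varphi\in H^1(\R^d)$. With $\rho=\sin^2\varphi$, this gives
\begin{equation}\label{eq:tan}
\int\Big((1-\rho)|\nabla\tan\varphi|^2-2\rho(1-\rho)\tan^2\varphi\Big)=-\omega\nu\leq-\frac{2a}d\,.
\end{equation}
Let $\sigma:=a/(8d\nu)$. Let $g$ be a smooth function vanishing near zero, with $0\leq g'\leq1$ and $t-\sigma\leq g(t)\leq t$ for $t\geq0$. We choose $F$ such that $F(\sin^2t)=g(\tan t)$ for $0\leq t\leq\varphi_*$. Then
\[
|\nabla F(\rho)|\leq|\nabla\tan\varphi|\quad\text{and}\quad F(\rho)^2\geq\tan^2\varphi-2\sigma\tan\varphi\,.
\]
Replacing $\tan\varphi$ by $F(\rho)$ therefore increases the integral in~\eqref{eq:tan} by at most $4\sigma\nu=a/(2d)$. Finally, $F(\chi_\eta*\rho)\to F(\rho)$ in $H^1(\R^d)$ as $\eta\to0$, uniformly on $\cM_{\nu,a}$ by compactness. It remains to take $\eta$ small enough.
\end{proof}

\end{document}
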